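\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}[1]{Z^{:#1:}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title{Gradient-type estimates for the dynamic $\varphi^4_2$-model\\ by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the gradient estimate of Kunick and Tsatsoulis for the dynamic $\varphi^4_2$-model on a torus. As in Nelson's construction of the measure, we complete the square at a finite ultraviolet cutoff. This shows that the growth rate of the linearized equation is at most logarithmic in the size of the noise and of the solution. Gronwall's lemma then gives a pathwise bound which is polynomial in the noise and uniform in the initial condition. No exponential moment has to be estimated, so neither stopping times nor a variational formula are needed.

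\medskip
\noindent\textbf{MSC 2020}: 60H17, 47D07
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $L>0$ and let $\xi$ be a space-time white noise over $\T^2=\R^2/L\Z^2$. The dynamic $\varphi^4_2$-model with mass $m>0$ is the equation
\begin{equation}\label{eq:phi4}
(\partial_t-\Delta+m)u=-u^3+3\infty u+\sqrt2\,\xi,\qquad u|_{t=0}=f,
\end{equation}
where $\infty$ stands for Wick ordering with respect to the free field with covariance $(m-\Delta)^{-1}$. It arises from the stochastic quantization of Parisi and Wu \cite{PW81}. Strong solutions were constructed by Da Prato and Debussche \cite{DPD03}. They are global for every $f\in C^{-\alpha_0}$, where $\alpha_0\in(0,\frac13)$ is fixed, and they define a Markov semigroup $P_tF(f)=\E F(u^f_t)$, see \cite{MW17,TW18}.

The purpose of this note is to give an elementary proof of the following estimate, which is the main result of Kunick and Tsatsoulis \cite[Theorem~1.1]{KT22}.

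\begin{thm}\label{thm:main}
For every $q>1$ there is $m_*\equiv m_*(q,L)>1$ with the following property. If $\kappa\in(0,1)$, $\eps\in(0,1-\kappa)$ and $m\ge1$, then
\begin{equation}\label{eq:main}
\|DP_tF(f)\|_{L^2_x}\le C\,(t\wedge1)^{-\frac{\kappa+\eps}{2}}\,\ee^{-(m-m_*)t}\Big(P_t\|DF\|^q_{H^{-\kappa}_x}(f)\Big)^{\frac1q}
\end{equation}
for all cylindrical $F$, $t>0$ and $f\in C^{-\alpha_0}$, where $C$ depends only on $\eps,\kappa,q,L$. For $\kappa=\eps=0$ the estimate holds with $C=2$. For $0<m<1$ both statements hold with the same $C$ and with $m_*/m$ in place of $m_*$.
\end{thm}

In contrast to \cite{KT22}, the threshold $m_*$ does not depend on $\eps$. The proof gives $m_*=C(L)\log\frac{2q}{q-1}$.

\begin{rem}\label{rem:small}
The statement in \cite{KT22} does not single out small masses, but some distinction is necessary. The zero Fourier mode contributes $1/(mL^2)$ to the Wick constant, and because of this \eqref{eq:main} cannot hold with $C$ and $m_*$ both bounded as $m\searrow0$. We prove this in Appendix~\ref{sec:small}. If the zero mode is left out of the constant $b_t$ in \eqref{eq:b} below, our proof gives \eqref{eq:main} unchanged for all $m>0$: take $T=1$ in \eqref{eq:T}.
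\end{rem}

By the method of Bakry and \'Emery \cite{BE85}, \eqref{eq:main} implies a spectral gap inequality for the $\varphi^4_2$-measure with an $H^{-\kappa}_x$ carr\'e du champ when $m>m_*$, see \cite[Section~4]{KT22}. Remark~\ref{rem:small} does not affect that application. A gradient bound of strong Feller type, which grows polynomially in $f$, was obtained earlier in \cite{DPD20}. For the $\log$-Sobolev inequality with the $L^2_x$ carr\'e du champ we refer to \cite{BD22}.

\medskip

Theorem~\ref{thm:main} is a moment bound for the linearization of \eqref{eq:phi4}, which is a heat equation with potential $3(u^2-\infty)$. Write $u=Z+v$, where $Z$ solves the stochastic heat equation. Up to a deterministic function of time, $u^2-\infty$ equals $v^2+2vZ+\W2$. If the last two terms are treated as perturbations, the energy estimate produces the exponential of a power of the noise, and the tails of the noise do not make this integrable.

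Two ways around this obstacle have been used. In \cite{KT22} the Wick powers are restarted at stopping times, following Cass, Litterer and Lyons \cite{CLL13}, and the strong Markov property gives exponential moments for the number of restarts. This method was carried to infinite volume in \cite{DHYZ25,Na26}. More recently, Duch and Gubinelli \cite{DG26} dispensed with stopping times. They bound the Rayleigh quotient of the linearized operator by the dissipation of $v$ and a power of the noise. They then obtain the exponential moment from the Bou\'e--Dupuis formula and energy estimates for the equation with an additional drift. Their result is a second moment bound in $L^2_x$ at small coupling, for the linearization started at time one.

We show that on the torus the obstacle need not arise. Let $Z_N$ be the part of $Z$ with frequencies below $N$, and let $c_N\lesssim\log N$ be its variance. Then
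\begin{equation}\label{eq:square}
v^2+2vZ+\W2=(v+Z_N)^2-c_N+2v(Z-Z_N)+(\W2-\W2_N).
\end{equation}
The square has the good sign. The last two terms decay like a power of $N$, so the Laplacian absorbs them once $N$ is a large power of the norms of $v$ and of the noise. What remains is $c_N$, which is a \emph{logarithm} of these norms. The exponential in Gronwall's lemma turns it into a polynomial.

The other inputs are correspondingly light. The Wick powers are estimated at fixed times only. For $v$ we use only the basic energy estimate, whereas \cite{KT22} also needs H\"older and Lipschitz bounds. Both inputs are proved below. Apart from textbook inequalities, we quote only the qualitative solution theory which defines $P_t$. On the other hand, the argument relies on the divergence of $c_N$ being logarithmic, and $m_*$ depends on $L$. It does not recover the infinite volume results of \cite{DHYZ25,DG26,Na26}.

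The splitting \eqref{eq:square} is the one by which Nelson \cite{Ne66} proved that the $\varphi^4_2$-density is integrable, applied here to the second derivative of the interaction. To our knowledge it has not been used for the linearized dynamics before. Choosing a cutoff in terms of the solution is also a familiar device, see \cite{BG80,GH19}. From \cite{KT22} we keep the overall plan, an $L^2_x$-energy estimate followed by Duhamel's formula. The estimate on $v$ is a version of the ``coming down from infinity'' bound of \cite[Proposition~3.7]{TW18}, which builds on \cite{MW17}.

\subsection{Notation}

Frequencies $\ell$ range over $\frac{2\pi}{L}\Z^2$, and $\langle\ell\rangle=(1+|\ell|^2)^{1/2}$. We write $\|\cdot\|_\beta$ for the norm of $C^\beta=B^\beta_{\infty,\infty}(\T^2)$, $\Delta_j$ ($j\ge-1$) for the Littlewood--Paley blocks and $\langle\cdot,\cdot\rangle$ for the $L^2_x$-pairing. We set $\|\phi\|_{H^\beta_x}=\|(1-\Delta)^{\beta/2}\phi\|_{L^2_x}$. A functional is cylindrical if $F(u)=\bar F(\langle u,h_1\rangle,\dots,\langle u,h_k\rangle)$ with $\bar F\in C^\infty_b(\R^k)$ and smooth $h_i$. The gradient $DG(f)$ is the element of $L^2_x$ which represents the derivative of $G$ at $f$ in smooth directions. Constants in $\lesssim$ are deterministic. They may depend on $L$, and on $n,\kappa,\eps$ where these occur, but never on $m$, $t$ or $f$.

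For continuously differentiable $\phi,\phi_1,\phi_2,\phi_3$ we have
\begin{align}
|\langle g,\phi\rangle|&\lesssim\|g\|_{-1/4}\,\|\phi\|_{L^1_x}^{3/4}\,\|\phi\|_{W^{1,1}_x}^{1/4}\le\|g\|_{-1/4}\,\|\phi\|_{W^{1,1}_x},\label{eq:dual}\\
\|\phi_1\phi_2\phi_3\|_{W^{1,1}_x}&\lesssim\|\phi_1\|_{H^1_x}\|\phi_2\|_{H^1_x}\|\phi_3\|_{H^1_x}.\label{eq:triple}
\end{align}
For \eqref{eq:dual}, multiply $\|\Delta_j\phi\|_{L^1_x}\lesssim\|\phi\|_{L^1_x}\wedge2^{-j}\|\phi\|_{W^{1,1}_x}$ by $2^{j/4}$ and sum over $j$. For \eqref{eq:triple}, use the product rule and $H^1_x\subset L^4_x$.

\subsection{Outline}

Section~\ref{sec:frame} fixes the setting and states the two standard inputs, which are proved in Appendices~\ref{sec:stoch} and~\ref{sec:rem}. Section~\ref{sec:strategy} contains the proof of Theorem~\ref{thm:main} and the central $L^2_x$-estimate. The smoothing estimate and the passage to long times are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:small} only serves to justify Remark~\ref{rem:small}.

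\section{General framework}\label{sec:frame}

Let $Z$ solve $(\partial_t-\Delta+m)Z=\sqrt2\,\xi$ with $Z_0=0$. The covariance of $Z_t$ is $\sum_\ell\sigma_t(\ell)\ee^{\mathrm{i}\ell\cdot(x-y)}$, where
\begin{equation}\label{eq:sigma}
\sigma_t(\ell)=\frac{1-\ee^{-2t(m+|\ell|^2)}}{L^2(m+|\ell|^2)}\lesssim\langle\ell\rangle^{-2}\qquad\text{for }t\le1.
\end{equation}
For an integer $N\ge1$ let $Z_{t,N}$ be the projection of $Z_t$ onto the frequencies $\langle\ell\rangle<N$. In particular $Z_{t,1}=0$. By \eqref{eq:sigma},
\begin{equation}\label{eq:log}
c_{t,N}:=\E Z_{t,N}(x)^2\lesssim\log N\qquad\text{for }t\le1.
\end{equation}
Set $\W1_{t,N}=Z_{t,N}$, $\W2_{t,N}=Z_{t,N}^2-c_{t,N}$ and $\W3_{t,N}=Z_{t,N}^3-3c_{t,N}Z_{t,N}$, and denote their limits as $N\to\infty$ by $\W k_t$. The solution of \eqref{eq:phi4} is by definition $u^f=Z+v$, where
\begin{equation}\label{eq:v}
(\partial_t-\Delta+m)v=-v^3-3v^2Z-3v\W2-\W3+3b_t(v+Z),\qquad v_0=f.
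\end{equation}
Here $b_t$, called $c_{t,\infty}$ in \cite{KT22}, is the difference between the stationary Wick constant and the one at time $t$:
\begin{equation}\label{eq:b}
b_t=\sum_\ell\frac{\ee^{-2t(m+|\ell|^2)}}{L^2(m+|\ell|^2)},\qquad
0\le b_t-\frac{\ee^{-2mt}}{mL^2}\lesssim\sum_{\ell\ne0}t^{-1/2}|\ell|^{-3}\lesssim t^{-1/2}.
\end{equation}
We work up to time $T$, where
\begin{equation}\label{eq:T}
T:=m\wedge1,\qquad\text{so that}\qquad 0\le b_t\lesssim(Tt)^{-1/2}\le t^{-1}\quad\text{for }t\le T.
\end{equation}

We take the following qualitative facts from \cite{TW18}. They are stated there for unit mass and unit size, a normalization which plays no role in their proofs.
\begin{enumerate}
\item[(F1)] For all $t,\alpha>0$ and $p<\infty$ the limit $\W k_t$ exists in $L^p_\omega C^{-\alpha}$. Almost surely it is continuous in $t>0$ with values in $C^{-\alpha}$, and its norm is $O(t^{-\alpha'})$ as $t\searrow0$ for every $\alpha'>0$ \cite[Section~2]{TW18}.
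\item[(F2)] Fix $\beta,\gamma>0$ with $\frac{\alpha_0+\beta}{2}<\gamma$ and $\frac\beta2+3\gamma<1$. Almost surely, for every $f\in C^{-\alpha_0}$, equation \eqref{eq:v} has a unique mild solution $v\in C((0,\infty);C^\beta)$ with $t^\gamma\|v_t\|_\beta$ bounded near $0$. It is obtained by the contraction principle on successive short intervals \cite[Theorems~3.3 and~3.9]{TW18}.
\item[(F3)] For fixed $s>0$, almost surely for all $f$, the process $u^f_{s+\cdot}$ is the solution with initial condition $u^f_s$ driven by the time-shifted noise \cite[Corollary~2.4 and Section~4]{TW18}.
\end{enumerate}

The contraction in (F2) is a continuous polynomial in $(f,v)$. By the implicit function theorem on each short interval, $f\mapsto u^f_t$ is continuously differentiable. We call its derivative $J^f_t$. For $h\in C^{7/4}$ the function $w_t:=\ee^{mt}J^f_th$ lies in the class of (F2) and is a mild solution of
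\begin{equation}\label{eq:w}
(\partial_t-\Delta)w=-3\big(v^2+2vZ+\W2-b_t\big)w,\qquad w_0=h.
\end{equation}
Since $\frac\beta2+3\gamma<1$, the Duhamel integral tends to zero in $C^\beta$ as $t\searrow0$, so $w_t\to h$ uniformly. The right-hand sides of \eqref{eq:v} and \eqref{eq:w} are continuous in $t>0$ with values in $C^{-\alpha}$ for all $\alpha>0$. By heat smoothing, $v$ and $w$ are therefore continuous in $C^{7/4}$ and continuously differentiable in $C^{-1/4}$ for $t>0$. This justifies testing the equations with powers of $v$ and $w$.

The noise enters our estimates only through
\begin{equation}\label{eq:K}
K_t:=1+\max_{k=1,2,3}\,\sup_{N\ge1}N^{1/32}\big\|\W k_t-\W k_{t,N}\big\|_{-1/4},\qquad
A_{t,n}:=\frac1t\int_0^tK_s^{3n+3}\dd s\ge1.
\end{equation}
The choice $N=1$ shows that $\|\W k_t\|_{-1/4}\le K_t$.

\begin{prop}\label{prop:stoch}
We have $\|K_t\|_{L^p_\omega}\lesssim p^{3/2}$, uniformly in $p\ge1$, $t\in(0,1]$ and $m>0$. Consequently, every moment of $A_{t,n}$ is bounded uniformly in $t\in(0,1]$ and $m>0$.
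\end{prop}

All pathwise statements below hold on an event of full probability which does not depend on $f$ or $h$.

\begin{lem}\label{lem:v}
For every integer $n\ge1$, $t\in(0,T]$ and $f\in C^{-\alpha_0}$,
\begin{equation}\label{eq:vbound}
\|v_t\|_{L^{2n}_x}^{2n}\lesssim t^{-n}A_{t,n},\qquad
\frac1t\int_0^ts^2\big(2+\|v_s\|_{H^1_x}\big)^2\dd s\lesssim A_{t,1}.
\end{equation}
\end{lem}

\section{Strategy of the proof}\label{sec:strategy}

From now on $\kappa$ and $\eps$ are as in Theorem~\ref{thm:main}, and $\eta:=\frac{\kappa+\eps}{2}<\frac12$. The theorem follows from a bound on $J^f_t$ which holds for all initial conditions at once.

\begin{prop}\label{prop:J}
For every $p\ge1$ there is $m_*\equiv m_*(p,L)>1$ with the following property. For all $m,t>0$ there is a random variable $X$ such that $\|J^f_th\|_{H^\kappa_x}\le X\|h\|_{L^2_x}$ for all $f\in C^{-\alpha_0}$ and $h\in C^{7/4}$, and
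\[
\|X\|_{L^p_\omega}\le C\,t^{-\eta}\,\ee^{-(m-m_*/T)t}.
\]
Here $C\equiv C(\eps,\kappa,p,L)$, and $C=2$ if $\kappa=\eps=0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p=q/(q-1)$ and let $h$ be smooth. Since $DF$ is bounded and $X$ does not depend on $f$, we may differentiate under the expectation. H\"older's inequality gives
\[
\Big|\frac{\mathrm d}{\mathrm d\lambda}P_tF(f+\lambda h)\big|_{\lambda=0}\Big|
=\big|\E\langle DF(u^f_t),J^f_th\rangle\big|
\le\Big(P_t\|DF\|^q_{H^{-\kappa}_x}(f)\Big)^{\frac1q}\|X\|_{L^p_\omega}\|h\|_{L^2_x}.
\]
As smooth functions are dense in $L^2_x$, the gradient $DP_tF(f)$ exists and satisfies the asserted bound.
\end{proof}

\subsection{Completing the square}

The next lemma carries the main idea. It concerns a fixed time and does not use the equation.

\begin{lem}\label{lem:square}
There is $C\equiv C(L)$ such that for all $t\in(0,1]$ with $K_t<\infty$ and all $v,w\in C^{7/4}$,
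\[
-6\big\langle v^2+2vZ_t+\W2_t,w^2\big\rangle\le\|w\|_{H^1_x}^2+C\log(\Lambda)\,\|w\|_{L^2_x}^2,
\qquad\Lambda:=K_t\big(2+\|v\|_{H^1_x}\big).
\]
\end{lem}

\begin{proof}
Insert \eqref{eq:square} and drop the square. For every $N$, the left-hand side is at most
\[
6c_{t,N}\|w\|_{L^2_x}^2+12\big|\langle Z_t-Z_{t,N},vw^2\rangle\big|+6\big|\langle\W2_t-\W2_{t,N},w^2\rangle\big|.
\]
By \eqref{eq:dual}, \eqref{eq:triple} and \eqref{eq:K}, the last two terms together are at most $C_1N^{-1/32}\Lambda\|w\|_{H^1_x}^2$, with $C_1\equiv C_1(L)\ge1$. Take $N=\lceil(C_1\Lambda)^{32}\rceil$. Since $\Lambda\ge2$, \eqref{eq:log} gives $c_{t,N}\lesssim\log\Lambda$.
\end{proof}

\subsection{Pathwise \texorpdfstring{$L^2_x$}{L2}-energy estimate}

\begin{prop}\label{prop:L2}
There is $a\equiv a(L)\ge1$ such that the solution of \eqref{eq:w} satisfies, for $0<s\le t\le T$,
\begin{equation}\label{eq:L2}
\|w_s\|_{L^2_x}^2+\int_0^s\|w_r\|_{H^1_x}^2\dd r\le M_t^2\,\|h\|_{L^2_x}^2,
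\qquad M_t:=\ee^{a\sqrt{t/T}}\,(A_{t,1})^{at}.
\end{equation}
\end{prop}

\begin{proof}
Put $\Lambda_s=K_s(2+\|v_s\|_{H^1_x})\ge2$. Test \eqref{eq:w} with $2w$ and apply Lemma~\ref{lem:square}. For almost every $s$ this gives
\[
\frac{\mathrm d}{\mathrm ds}\|w_s\|_{L^2_x}^2+\|w_s\|_{H^1_x}^2\le C\,(\log\Lambda_s+b_s)\,\|w_s\|_{L^2_x}^2.
\]
Since $s\Lambda_s\le K_s^2+s^2(2+\|v_s\|_{H^1_x})^2$, Lemma~\ref{lem:v} yields $\frac1t\int_0^ts\Lambda_s\dd s\lesssim A_{t,1}$. By Jensen's inequality, $\log\frac1s\le s^{-1/2}$ and \eqref{eq:T},
\[
\int_0^t(\log\Lambda_s+b_s)\dd s
\le t\log\Big(\frac1t\int_0^ts\Lambda_s\dd s\Big)+\int_0^t\Big(\log\frac1s+b_s\Big)\dd s
\lesssim t\log A_{t,1}+\sqrt{t/T}.
\]
Gronwall's lemma now gives \eqref{eq:L2}.
\end{proof}

\subsection{Smoothing from \texorpdfstring{$L^2_x$ to $H^\kappa_x$}{L2 to H kappa}}

One application of Duhamel's formula gains $\kappa$ derivatives and keeps the bound polynomial.

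\begin{prop}\label{prop:Hk}
Let $\kappa\in(0,1)$, $\eps\in(0,1-\kappa)$ and $n=\lceil2/\eps\rceil$. There is $C\equiv C(\eps,\kappa,L)$ such that the solution of \eqref{eq:w} satisfies, for $0<t\le T$,
\[
\|w_t\|_{H^\kappa_x}\le C\,(A_{t,n})^C\,t^{-\eta}\,\|h\|_{L^2_x}.
\]
\end{prop}

Proposition~\ref{prop:J} follows by multiplying these bounds along a deterministic partition of $[0,t]$.

\section{Proof of intermediate statements}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:Hk}]
Let $\|h\|_{L^2_x}=1$, and write $Q$ for any quantity of the form $C(A_{t,n})^C$. Note that $n\ge3$. With $G_s:=(2+\|v_s\|_{H^1_x})\|w_s\|_{H^1_x}$, Lemma~\ref{lem:v}, Proposition~\ref{prop:L2} and the Cauchy--Schwarz inequality give, for $s\in[\frac t2,t]$,
\begin{equation}\label{eq:inputs}
\|w_s\|_{L^2_x}\le Q,\qquad\|v_s\|_{L^{2n}_x}\le Qt^{-1/2},\qquad\int_{t/2}^tG_r\dd r\le Qt^{-1/2},\qquad\int_0^tK_r^8\dd r\le Qt.
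\end{equation}
Take a smooth $\phi$ with $\|\phi\|_{H^{-\kappa}_x}\le1$ and set $\phi_r=\ee^{r\Delta}\phi$. Define $\rho$ by $\frac1\rho+\frac1n=\frac12$, so that $H^\eps_x\subset L^\rho_x$. For $r\le1$ we then have $\|\phi_r\|_{L^\rho_x}\lesssim r^{-\eta}$ and $\|\phi_r\|_{H^1_x}\lesssim r^{-1/2-\eta}$. By Duhamel's formula,
\[
\langle w_t,\phi\rangle=\langle w_{t/2},\phi_{t/2}\rangle
-3\int_{t/2}^t\langle v_s^2-b_s,w_s\phi_{t-s}\rangle\dd s
-3\int_{t/2}^t\langle2v_sZ_s+\W2_s,w_s\phi_{t-s}\rangle\dd s.
\]
It suffices to bound each term in absolute value by $Qt^{-\eta}$. This is immediate for the first. Write $r=t-s$. By \eqref{eq:T} and \eqref{eq:inputs}, the integrand of the second term is bounded by
\[
\|v_s^2-b_s\|_{L^n_x}\|w_s\|_{L^2_x}\|\phi_r\|_{L^\rho_x}\le Qt^{-1}r^{-\eta},
\]
which integrates to at most $Qt^{-\eta}$. For the third term, apply \eqref{eq:dual} and \eqref{eq:triple} to the test functions $v_sw_s\phi_r$ and $w_s\phi_r$. The integrand is bounded by
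\[
QK_s\big(t^{-1/2}r^{-\eta}\big)^{3/4}\big(G_s\,r^{-1/2-\eta}\big)^{1/4}=Q\,t^{-3/8}\,K_s\,r^{-1/8-\eta}\,G_s^{1/4}.
\]
As $\eta<\frac12$, we can use H\"older's inequality in time with exponents $8,\frac85,4$. It bounds the integral by $Q\,t^{-3/8}\,t^{1/8}\,t^{1/2-\eta}\,t^{-1/8}\le Qt^{-\eta}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
By Proposition~\ref{prop:stoch}, $\|A_{\tau,1}\|_{L^p_\omega}\le C_2p^9$ for $\tau\le1$, with $C_2\equiv C_2(L)\ge1$. If $\theta\le1/a$ and $\tau\le\theta T$, Jensen's inequality gives
\[
\|M_\tau\|_{L^p_\omega}\le\ee^{a\sqrt\theta}\,(C_2p^9)^{a\theta}.
\]
We fix $\theta=c/\log(2p)$, with $c\equiv c(L)>0$ so small that $\theta\le1/a$ and the right-hand side is at most $2$.

Split $[0,t]$ into $I=\lceil t/(\theta T)\rceil$ intervals of length $\tau=t/I\le\theta T$. By (F3) and the chain rule, $\ee^{mt}J^f_t$ is a composition of $I$ operators of the form $\ee^{m\tau}J^g_\tau$, each driven by the noise on its own interval. Bound the first $I-1$ of them by Proposition~\ref{prop:L2}. Bound the last by Proposition~\ref{prop:Hk}, or again by Proposition~\ref{prop:L2} if $\kappa=\eps=0$. These bounds do not depend on the starting points $g$, so they are independent random variables. Let $X$ be $\ee^{-mt}$ times their product. Since $I^\eta\le2^{I-1}$ and $I-1\le t/(\theta T)$,
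\[
\ee^{mt}\|X\|_{L^p_\omega}\le2^{I-1}\,C\,(t/I)^{-\eta}\le C\,t^{-\eta}\,4^{t/(\theta T)},
\]
with $C=2$ if $\kappa=\eps=0$. This is the claim with $m_*=\theta^{-1}\log4$.
\end{proof}

\appendix

\section{Stochastic estimates}\label{sec:stoch}

This is the usual second moment computation for Wick powers. The mass enters only through \eqref{eq:sigma}.

\begin{proof}[Proof of Proposition~\ref{prop:stoch}]
Let $R=\W k_t-\W k_{t,N}$. By Wick's theorem,
\[
\E|\Delta_jR(x)|^2\le k!\sum_{\substack{|\ell_1+\dots+\ell_k|\lesssim2^j\\ \max_i\langle\ell_i\rangle\ge N}}\sigma_t(\ell_1)\cdots\sigma_t(\ell_k)
\lesssim\sum_{|\ell|\lesssim2^j}\Big(\big(\sigma_t\mathbf 1_{\langle\cdot\rangle\ge N}\big)*\sigma_t^{*(k-1)}\Big)(\ell).
\]
By \eqref{eq:sigma}, the norms of $\sigma_t$ and $\sigma_t\mathbf 1_{\langle\cdot\rangle\ge N}$ in the sequence space $l^{16/15}$ are $\lesssim1$ and $\lesssim N^{-1/8}$. By Young's inequality the convolution has norm $\lesssim N^{-1/8}$ in $l^{16/(16-k)}$. The last sum has $\lesssim2^{2j}$ terms and $k\le3$, so H\"older's inequality gives
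\[
\E|\Delta_jR(x)|^2\lesssim2^{3j/8}N^{-1/8}.
\]
For $p\ge2$, an element $Y$ of the $k$-th Wiener chaos satisfies $\|Y\|_{L^p_\omega}\le(p-1)^{k/2}\|Y\|_{L^2_\omega}$ \cite{Ne73}. We combine this with Bernstein's inequality $\|\Delta_jR\|_{L^\infty_x}\lesssim2^{2j/p}\|\Delta_jR\|_{L^p_x}$ and replace suprema by sums:
\[
\E(K_t-1)^p\le\sum_{k,N,j}N^{p/32}\,2^{-jp/4}\,\E\|\Delta_jR\|_{L^\infty_x}^p
\le\big(C(L)\,p^{3/2}\big)^p\sum_{N,j}N^{-p/32}\,2^{2j-jp/16}.
\]
This proves the bound for $p\ge64$, and hence for all $p\ge1$. The statement on $A_{t,n}$ follows from Minkowski's inequality.
\end{proof}

\section{Estimates on the remainder}\label{sec:rem}

As in \cite{MW17,TW18}, we test the equation with an odd power of $v$. A weight in time removes the initial condition.

\begin{proof}[Proof of Lemma~\ref{lem:v}]
Let $E=1+\|\nabla(v^n)\|_{L^2_x}^2+\|v^{n+1}\|_{L^2_x}^2$ and $k\in\{1,2,3\}$. The gradient of $v^{2n+2-k}$ is a multiple of $v^{n+2-k}\nabla(v^n)$. H\"older's inequality therefore gives $\|v^{2n+2-k}\|_{L^1_x}\lesssim E^{1-\frac{k}{2n+2}}$ and $\|v^{2n+2-k}\|_{W^{1,1}_x}\lesssim E$. Hence, using \eqref{eq:dual},
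\begin{equation}\label{eq:powers}
\|v\|_{L^{2n}_x}^{2n}\lesssim E^{1-\frac1{n+1}},\qquad|\langle g,v^{2n+2-k}\rangle|\lesssim\|g\|_{-1/4}\,E^{1-\frac{3k}{8(n+1)}}.
\end{equation}
Testing \eqref{eq:v} with $2nv^{2n-1}$ and dropping the mass term, we find
\[
\ddt\|v\|_{L^{2n}_x}^{2n}+2E\lesssim1+\sum_{k=1}^3\big|\langle\W k,v^{2n+2-k}\rangle\big|+b_t\|v\|_{L^{2n}_x}^{2n}+b_t\big|\langle Z,v^{2n-1}\rangle\big|.
\]
We add $\frac{n+1}{t}\|v\|_{L^{2n}_x}^{2n}$ and use \eqref{eq:powers}, $b_t\lesssim t^{-1}$ and Young's inequality:
\begin{align*}
t^{-n-1}\ddt\Big(t^{n+1}\|v\|_{L^{2n}_x}^{2n}\Big)+2E
&\le CK_t\Big(E^{1-\frac{3}{8(n+1)}}+t^{-1}E^{1-\frac1{n+1}}\Big)\\
&\le E+C'\,t^{-n-1}K_t^{3n+3}.
\end{align*}
By (F2) and $\gamma<\frac13$, we have $t^{n+1}\|v_t\|_{L^{2n}_x}^{2n}\to0$ as $t\searrow0$. Multiplying by $t^{n+1}$ and integrating, we obtain
\[
t^{n+1}\|v_t\|_{L^{2n}_x}^{2n}+\int_0^ts^{n+1}E_s\dd s\lesssim t\,A_{t,n}.
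\]
This contains both claims, because $(2+\|v\|_{H^1_x})^2\lesssim E$ when $n=1$.
\end{proof}

\section{Small masses}\label{sec:small}

Here we show that the modification for $m<1$ in Theorem~\ref{thm:main} cannot be omitted.

\begin{prop}
Let $L>0$ and $\kappa\ge0$. There is no $C<\infty$ such that
\[
\|DP_1F(f)\|_{L^2_x}\le C\sup_u\|DF(u)\|_{H^{-\kappa}_x}
\]
for all $m\in(0,1)$, all cylindrical $F$ and all $f\in C^{-\alpha_0}$.
\end{prop}

\begin{proof}
Take $F(u)=\tanh(\sqrt m\,L^{-2}\langle u,1\rangle)$ and the constant function $f=\delta/\sqrt m$, with $\delta>0$. Then $\|DF\|_{H^{-\kappa}_x}\le\sqrt m/L$, $\|f\|_{L^2_x}=\delta L/\sqrt m$, and $P_1F(0)=0$ by symmetry. The bound in question would thus give $P_1F(f)\le C\delta$. We show that $P_1F(f)\to\tanh(\sqrt3/L)$ as $m\searrow0$ for every $\delta>0$, which is a contradiction. Constants may now depend on $\delta$.

For $0\le\tau\le1/m$ put $y_\tau=\sqrt m\,v_{m\tau}$. As $f$ is smooth, $y$ is continuous in $C^{1/2}$ up to $\tau=0$. By \eqref{eq:b}, $|mb_{m\tau}-L^{-2}|\lesssim\sqrt m\,(1+\tau^{-1/2})$. Multiplication is bounded from $C^{-1/4}\times C^{1/2}$ to $C^{-1/4}$, so \eqref{eq:v} becomes
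\[
(\partial_\tau-m\Delta)y=3L^{-2}y-y^3+R,\qquad
\|R_\tau\|_{-1/4}\lesssim\sqrt m\,(1+\tau^{-1/2})\,K_{m\tau}\,(1+\|y_\tau\|_{1/2})^2.
\]
Let $Y$ solve $Y'=3L^{-2}Y-Y^3$ with $Y_0=\delta$. Then $Y_\tau\to\sqrt3/L$ as $\tau\to\infty$, and consequently $\exp\int_s^\tau3(L^{-2}-Y_r^2)\dd r\lesssim\ee^{-(\tau-s)/L^2}$. The difference $z=y-Y$ starts from $0$ and solves
\[
(\partial_\tau-m\Delta)z=3(L^{-2}-Y^2)z-3Yz^2-z^3+R.
\]
Let $S_\tau=\sup_{s\le\tau}\|z_s\|_{1/2}$. As long as $S_\tau\le1$, Duhamel's formula and H\"older's inequality give
\begin{align*}
\|z_\tau\|_{1/2}&\lesssim\int_0^\tau\ee^{-(\tau-s)/L^2}\Big(S_\tau^2+\big(m(\tau-s)\big)^{-3/8}\sqrt m\,(1+s^{-1/2})K_{ms}\Big)\dd s\\
&\lesssim S_\tau^2+m^{1/16}\Big(\int_0^1K_t^{16}\dd t\Big)^{1/16}.
\end{align*}
The last term tends to zero in probability by Proposition~\ref{prop:stoch}. Since $S$ is continuous and $S_0=0$, so does $S_{1/m}$. The variance of $\langle Z_1,1\rangle$ is bounded in $m$, and hence $\sqrt m\,L^{-2}\langle u^f_1,1\rangle\to\sqrt3/L$ in probability. Bounded convergence completes the proof.
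\end{proof}

\end{document}
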